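# A short proof of the optimal encoder for a Gaussian source with a one-bit receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian sample is sent over one use of a Gaussian channel, and the receiver sees only the sign of the output. The main theorem of Varasteh, Rassouli, Simeone and Gündüz says that the encoder with the best trade-off between power and mean squared error is odd, unique up to sign, and given by an implicit equation. We give a short, self-contained proof. It rests on one pointwise inequality, evaluated at a combination of the source and an independent half-normal variable. This gives existence, global optimality, oddness and uniqueness at once, without the calculus of variations or Gaussian tail estimates.

## 1. The theorem

Let $V\sim N(0,\sigma_v^2)$ and $W\sim N(0,\sigma_w^2)$ be independent. An *encoder* is a measurable function $f:\mathbb R\to\mathbb R$ of finite power $P(f)=\mathbb E[f(V)^2]$. Encoders that agree almost everywhere are identified. The receiver observes

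$$S=\operatorname{sgn}(f(V)+W)\in\{-1,1\}$$

and applies a *decoder* $g:\{-1,1\}\to\mathbb R$. Put

$$D(f,g)=\mathbb E[(V-g(S))^2],\qquad R(f)=\sqrt{\sigma_v^2-\min_g D(f,g)}.$$

Minimizing the distortion $D$ is the same as maximizing $R$.

For $\mu>0$, define $f_\mu$ by

$$f_\mu(v)\,e^{f_\mu(v)^2/(2\sigma_w^2)}=\frac{v}{\sqrt{2\pi}\,\sigma_w\,\mu}. \tag{1}$$

The map $x\mapsto xe^{x^2/(2\sigma_w^2)}$ is an odd increasing bijection of $\mathbb R$. Hence $f_\mu$ is well defined, odd and increasing. It grows at most linearly, so it has finite power. Write

$$P_\mu=P(f_\mu),\qquad r_\mu=R(f_\mu),\qquad g_\mu(s)=r_\mu s.$$

**Theorem.**

**(a)** *For every $\mu>0$, the maximizers of $R(f)-\mu P(f)$ over all encoders are exactly $\pm f_\mu$.*

**(b)** *For every power budget $p>0$ there is exactly one $\mu$ with $P_\mu=p$. The minimizers of $D(f,g)$ subject to $P(f)\le p$ are exactly $\pm(f_\mu,g_\mu)$, and the minimum is $\sigma_v^2-r_\mu^2$.*

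**(c)** *Let $\lambda_c=2\sigma_v^2/(\pi\sigma_w^2)$. For $0<\lambda<\lambda_c$ there is exactly one $\mu$ with $2\mu r_\mu=\lambda$, and the minimizers of $D(f,g)+\lambda P(f)$ are exactly $\pm(f_\mu,g_\mu)$. For $\lambda\ge\lambda_c$ the only minimizer is $(0,0)$. For $\lambda=0$ there is no minimizer.*

This is Proposition III.1 of [1], with its multiplier made precise. That proposition is printed for the objective $D+\lambda P$, with $\mu=\lambda$ in (1). However, the last step of its proof replaces $-R^2+\lambda P$ by $-R+\lambda P$ and keeps the letter $\lambda$. The printed constant therefore belongs to the objective in (a).

For $D+\lambda P$, the constant must be corrected as in (c). The corrected relation agrees with the stationarity condition in [1, Lemma B.1], and the family of nonzero optimal encoders is unchanged. Part (b) is the form used in the numerical section of [1].

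## 2. Previous work and what is new

Varasteh, Simeone and Gündüz [2] solved the problem within the class of symmetric encoders. The main difficulty is to remove that restriction. A general encoder produces a biased bit, and the decoder can adapt to the bias.

The unrestricted result is due to Varasteh, Rassouli, Simeone and Gündüz [1], who use it again in [3]. Theirs is the only earlier argument for it that I know. It occupies Appendices A, B and I of [1] and has five stages:

1. Derive an Euler–Lagrange equation for functionals with nested integrals.
2. Reduce to a two-parameter family of shifted and scaled encoders.
3. Show by an integral comparison that shifting increases the power.
4. Argue that shifting increases the distortion. This uses another integral comparison and the monotonicity of $e^{-b^2}/[Q(b)(1-Q(b))]$ in $|b|$, where $Q$ is the Gaussian tail. That monotonicity is proved by separate estimates on two ranges of $b$.
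5. Solve a second variational problem over odd encoders.

That argument presupposes that a minimizer exists. Stage 4 also has a gap. The proof of [1, Lemma B.2] uses the identity

$$\mathbb E[Vg(S)\mid W=w]=\sum_{s=\pm1}\mathbb E[V\mid S=s,W=w]^2\,\Pr(S=s\mid W=w).$$

This would hold for the best decoder that knows $W$, but it fails for the actual decoder. With unit variances, the pair $(f_\mu,g_\mu)$ and $w=0$, the left side is $r_\mu\sqrt{2/\pi}$. The right side is $2/\pi$, which is strictly larger.

**The contribution of this note** is to replace all five stages by the single chain of inequalities (6) below. The proof compares $f_\mu$ directly with every encoder, so it needs no existence theorem and no regularity assumption. It uses no result from [1–3]. A one-variable calculation then gives the multiplier relation and the threshold in (c).

The ingredients are classical: linear regression, pointwise maximization of a Lagrangian, and the fact that a sum of independent normal variables is normal. The auxiliary variable $Z$ in Step 3 has Azzalini's skew-normal law [4], in the representation given by Henze [5]. The one property of it that we need is known, and we prove it in two lines. What is new is its use to absorb the bias of the received bit.

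## 3. Proof

Divide the source and the decoder output by $\sigma_v$, and the channel input and noise by $\sigma_w$. This replaces $\mu$ by $\mu\sigma_w^2/\sigma_v$ and $\lambda$ by $\lambda\sigma_w^2/\sigma_v^2$, and it preserves all the assertions. So assume $\sigma_v=\sigma_w=1$. Put

$$\kappa=\mathbb E|V|=\sqrt{2/\pi},\qquad \psi(x)=\mathbb E\operatorname{sgn}(x+W)=\kappa\int_0^x e^{-t^2/2}\,dt .$$

The function $\psi$ is odd, $|\psi|<1$, and $\mathbb E[S\mid V]=\psi(f(V))$. Equation (1) says that $x=f_\mu(v)$ solves

$$2\mu x=\kappa v e^{-x^2/2}=v\,\psi'(x). \tag{2}$$

### Proof of (a)

**Step 1: the decoder.** Take any encoder $f$ and let $X=f(V)$. The bias of $S$ and its correlation with $V$ are

$$m=\mathbb E\psi(X)\in(-1,1),\qquad \rho=\frac{\mathbb E[V\psi(X)]}{\sqrt{1-m^2}}.$$

Every function on two points is affine. The unique best decoder is therefore the linear regression $g(s)=\rho(s-m)/\sqrt{1-m^2}$, whose distortion is $1-\rho^2$. Thus $R(f)=|\rho|$.

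For $f_\mu$ we have $m=0$ and $\rho>0$. So $r_\mu=\mathbb E[V\psi(f_\mu(V))]$, and the best decoder for $\pm f_\mu$ is $\pm g_\mu$. For general $f$, we replace $f$ by $-f$ if necessary and assume $\rho\ge0$.

**Step 2: a pointwise inequality.** For fixed $z$, the function $x\mapsto z\psi(x)-\mu x^2$ has derivative

$$e^{-x^2/2}\bigl(\kappa z-2\mu xe^{x^2/2}\bigr).$$

This is positive for $x<f_\mu(z)$ and negative for $x>f_\mu(z)$. Writing $H(z)$ for the maximum value, we get

$$z\psi(x)\le H(z)+\mu x^2,\qquad\text{with equality if and only if }x=f_\mu(z). \tag{3}$$

The function $H$ is even because $\psi$ is odd. Also $0\le H(z)\le|z|$, and

$$\mathbb E H(V)=r_\mu-\mu P_\mu. \tag{4}$$

**Step 3: absorbing the bias.** Let $U$ be standard normal and independent of $V$, and set

$$Z=\sqrt{1-m^2}\;V+m\,|U|.$$

With $\varepsilon=\operatorname{sgn}U$, the variables $\varepsilon V$ and $U$ are again independent standard normals. Hence $\varepsilon Z=\sqrt{1-m^2}\,\varepsilon V+mU$ is standard normal, and $|Z|$ has the same law as $|V|$. In particular, $\mathbb E|Z|=\kappa$ and $\mathbb EH(Z)=\mathbb EH(V)$.

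Since $U$ is independent of $X$,

$$\mathbb E[Z\psi(X)]=(1-m^2)\rho+m^2\kappa. \tag{5}$$

The left side is less than $\mathbb E|Z|=\kappa$, so $\rho<\kappa$. Now apply (3) at $(z,x)=(Z,X)$ and use (4):

$$\boxed{\;\rho\;\le\;(1-m^2)\rho+m^2\kappa\;=\;\mathbb E[Z\psi(X)]\;\le\;\mathbb EH(Z)+\mu P(f)\;=\;r_\mu-\mu P_\mu+\mu P(f).\;} \tag{6}$$

Thus $R(f)-\mu P(f)\le r_\mu-\mu P_\mu$, and $\pm f_\mu$ attain this bound.

Suppose equality holds. Since $\rho<\kappa$, equality in the first inequality of (6) forces $m=0$, so $Z=V$. Equality in the second then forces $X=f_\mu(V)$ almost surely, by (3). ∎

### Proof of (b)

For $v\ne0$, equation (1) shows that $|f_\mu(v)|$ decreases continuously and strictly from $\infty$ to $0$ as $\mu$ runs over $(0,\infty)$. By monotone and dominated convergence, so does $P_\mu$. Hence exactly one $\mu$ has $P_\mu=p$.

If $P(f)\le P_\mu$, part (a) gives $R(f)\le r_\mu$, with equality exactly for $f=\pm f_\mu$. Step 1 gives the decoder and the distortion. ∎

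### Proof of (c)

For $f=0$, the unique best decoder is $g=0$, and the objective equals $1$. At each positive power, (b) identifies the best pairs. It remains to minimize

$$L(\mu)=1-r_\mu^2+\lambda P_\mu$$

and compare the result with $1$.

Write $X=f_\mu(V)$, and let a dot denote $d/d\mu$. From (1), $\dot X=-X/[\mu(1+X^2)]$. Both $|\dot X|$ and $|X\dot X|$ are at most $1/\mu$, so we may differentiate under the expectation. By (2),

$$\dot P_\mu=2\,\mathbb E[X\dot X]<0,\qquad \dot r_\mu=\mathbb E[V\psi'(X)\dot X]=\mu\dot P_\mu .$$

Therefore

$$\dot L(\mu)=|\dot P_\mu|\,(2\mu r_\mu-\lambda).$$

Using (2) again, together with $\psi(x)=\kappa x\int_0^1e^{-t^2x^2/2}\,dt$, we obtain

$$2\mu r_\mu=\kappa^2\,\mathbb E\left[V^2\int_0^1 e^{-(1+t^2)X^2/2}\,dt\right].$$

As $\mu$ runs over $(0,\infty)$, $|X|$ almost surely decreases strictly from $\infty$ to $0$. So $2\mu r_\mu$ increases continuously and strictly from $0$ to $\kappa^2=\lambda_c$. In particular, $r_\mu\to0$ and $L(\mu)\to1$ as $\mu\to\infty$.

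- If $0<\lambda<\lambda_c$, then $L$ decreases strictly up to the unique root of $2\mu r_\mu=\lambda$, and then increases strictly to $1$. That root is the unique optimum.
- If $\lambda\ge\lambda_c$, then $L$ decreases strictly to $1$, so only $(0,0)$ is optimal.
- If $\lambda=0$, then $L$ increases strictly to $1$, so the infimum is not attained. ∎

## 4. Remarks

**Randomization does not help.** The proof of (a) never uses that $X$ is a function of $V$. It applies whenever $(V,X)$ is independent of $W$ and $\mathbb EX^2<\infty$, with $U$ taken independent of $(V,X)$. The theorem, including uniqueness, therefore also holds among encoders with private randomness.

**Symmetry of the source is not enough.** Step 3 uses only that $\psi$ is odd and $|\psi|<1$, but it does use that the source is Gaussian. Some assumption beyond symmetry is necessary. Let $V$ take the values $-1,0,1$ with probabilities $q,1-2q,q$, where $0<q<1/2$. Every odd encoder has $R^2\le(\mathbb E|V|)^2=4q^2$. The encoder that sends $M$ when $V=1$ and $-M$ otherwise has $R^2\to q/(1-q)>4q^2$ as $M\to\infty$.

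## Appendix: the outage criterion

The paper [1] also solves the one-bit problem for a second criterion, in its Propositions IV.1 and IV.2. These results are not needed above, but they follow quickly from (3). Keep unit variances, fix $d,\lambda>0$, and minimize

$$J=\Pr(|V-g(S)|\ge d)+\lambda P(f).$$

Let $I_\pm$ be the open interval of radius $d$ about $g(\pm1)$. Given $V=v$ and input $x$, the outage probability is

- $0$ on $I_+\cap I_-$,
- $1$ outside $I_+\cup I_-$,
- $(1\mp\psi(x))/2$ on $I_\pm\setminus I_\mp$.

In the first two cases the unique best input is $0$. In the third, (3) with $\mu=\lambda$ and $z=\pm\frac12$ shows that it is $\pm u$, where $ue^{u^2/2}=1/(2\sqrt{2\pi}\,\lambda)$. This is Proposition IV.1.

The optimal cost in the third case is $c=Q(u)+\lambda u^2\in(0,\frac12)$. With the optimal encoder,

$$1-J=(1-c)\Pr(V\in I_+\cup I_-)+c\,\Pr(V\in I_+\cap I_-).$$

If the intersection has length $2a$, where $0\le a\le d$, then the union has length $4d-2a$. Among sets of a given length, the centred interval has the greatest Gaussian measure, because the density decreases in $|v|$. The decoder $g(\pm1)=\pm(d-a)$ makes both sets centred intervals, up to null sets. An optimal decoder is therefore obtained by choosing $a\in[0,d]$ to minimize

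$$2Q(2d-a)+2c\,\bigl(Q(a)-Q(2d-a)\bigr).$$

This is Proposition IV.2.
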